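\documentclass[aps,pra,onecolumn]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\title{Lifetime of a Mott insulator on a potential hill}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The exact dynamics of a trapped, strongly interacting lattice Bose gas is
analyzed after a sudden change of the external potential, in any dimension
and with no cutoff on the occupation numbers. Suppose that the change
leaves a unit-filling Mott insulator on a hill of slope at most $F$ and
height $\Delta\gg J+F$, where $J$ is the tunneling. It is proved that, up
to an explicit error term, the insulator survives for a time at least of
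order $\Delta^2/(J^2F)$. Holes therefore climb the hill at most
diffusively. The guaranteed lifetime exceeds that given by ballistic
propagation bounds by a factor $\Delta/J$, and it grows with the strength
of the switch. If the trap is inverted altogether, the insulator is shown
to survive for a time that is a stretched exponential in the interaction
strength.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Since the Mott transition was first seen in an optical lattice
\cite{greiner}, cold atoms have made it possible to ask how a strongly
correlated state behaves far from equilibrium. A trapped cloud has a Mott
core and a superfluid shell. Both can be imaged site by site
\cite{bakr,sherson}, and the trap can be reshaped faster than the atoms
tunnel. A basic question is whether the density then follows the new
potential.

Lundh \cite{lundh} addressed this question with Gutzwiller simulations in
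two dimensions. He raised a Gaussian hill under the Mott core and found
that a low hill melts the core, whereas a high one leaves it standing for
the duration of the simulation. He attributed this to Bloch oscillations.
Related blocking effects were found numerically by Bernier {\it et al.}\
\cite{bernier} and by Jreissaty {\it et al.}\ \cite{jreissaty}. The
simulations of Ref.~\cite{lundh} do not tell how long the core lives, or
whether the effect exists beyond mean-field theory. The second point is
not a formality. Collisions destroy Bloch oscillations, and in the
Gutzwiller approximation a perfect Mott state is stationary in every
potential.

Rigorous results are of two kinds. Propagation bounds for the Bose-Hubbard
model \cite{schuch,faupin,kuwahara,elgart} hold in any dimension, but they
gain nothing from the potential. At best they protect a core of radius $L$
for the ballistic time $L/J$. Results that do exploit a slope concern
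chains. Nandy {\it et al.}\ \cite{nandy} bound the change of the total
dipole moment. De Roeck {\it et al.}\ \cite{deroeck} prove spectral
localization at fixed particle number. Shang {\it et al.}\ \cite{shang}
prove that $N$ fermions on a tilted half-line stay confined for all times,
with constants that depend on $N$. At finite density, slow transport along
a slope has been derived hydrodynamically \cite{mandt} and observed
\cite{guardado}, and for strong tilts it has been linked to an approximate
conservation of the dipole moment \cite{khemani}. We know of no earlier
proof that a slope makes the melting of a Mott insulator slower than
ballistic in an interacting gas in more than one dimension.

This paper gives such a proof. It starts from the true ground state in the
trap, superfluid shell included. It allows curved potentials, and the
slope need not be large compared with $J$. In Sec.~\ref{sec:model} the
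problem is reduced, with a controlled error, to one of hard-core holes.
Sec.~\ref{sec:hill} contains the main result, a diffusive bound on the
invasion of a hill by holes. Sec.~\ref{sec:inverted} treats an inverted
trap, and Sec.~\ref{sec:conclusion} concludes.

\section{Dressed lattice Bose gas}
\label{sec:model}

Let $\Lambda$ be a finite box in $\mathbb{Z}^d$, and set $\hbar=1$.
Distances are counted in lattice steps, and $|X|$ is the number of sites
in a set $X$. The Hamiltonians before and after the switch are
\begin{equation}
H_0=T+UD-\sum_j\mu_jn_j,\qquad H=T+UD+\cV,
\end{equation}
where
\begin{equation}
T=-J\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i),\qquad
D=\sum_jD_j,\quad D_j=\frac{n_j(n_j-1)}{2},\qquad
\cV=\sum_jV_jn_j .
\end{equation}
Here $\mu_j=\mu-V_0(\mathbf r_j)$ is the local chemical potential in the
initial trap. The initial state $\psi(0)$ is any ground state of $H_0$ in
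Fock space, and $\psi(t)=e^{-iHt}\psi(0)$. Since $U>0$, it lies in
finitely many particle-number sectors, so no domain questions arise.
Melting is measured by
\begin{equation}
p_j(t)=\av{\psi(t)|\,\ind{n_j\neq1}\,|\psi(t)},
\end{equation}
the probability that site $j$ does not hold exactly one atom.

The letters $c$ and $C$ denote positive constants that depend only on $d$
and may change from line to line. We assume that there are $F>0$ and
$\gamma$ such that, for all bonds $\langle ij\rangle$ and all sites $j$,
\begin{gather}
|V_i-V_j|\le F,\qquad|\mu_i-\mu_j|\le F,\qquad g\equiv J+F\le c_0U,
\label{A1}\\
\mu_j\le U-\gamma,\qquad C_0J\le\gamma\le U/2 .
\label{A2}
\end{gather}
The constants $c_0$ and $C_0$ are sufficiently small and sufficiently
large, respectively, and depend only on $d$. Note that only the slope of
$V$ is restricted, and not its height. The initial Mott and empty regions
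are
\begin{equation}
G_1=\{j:\mu_j\ge\gamma\},\qquad G_0=\{j:\mu_j\le-\gamma\}.
\end{equation}
Fix $\ell\ge2$, and let $G_\sigma^\ell$ consist of the sites at distance
at least $\ell$ from $\Lambda\setminus G_\sigma$. Both theorems below
contain the error term
\begin{equation}
\eta(t)=\frac{J^2}{U^2}+|\Lambda|\Big(\frac{JF}{\gamma U}\Big)^2
+|\Lambda|e^{-\ell}+|\Lambda|^2(1+Jt)^2\zeta^2,\qquad
\zeta=e^{-c\sqrt{U/g}} .
\label{eta}
\end{equation}
Its four parts account for virtual particle-hole pairs, real pairs made by
the switch, the tails of the superfluid shell, and pairs made later.

The first step is to remove the virtual pairs by a unitary transformation.
We follow the iterative normal forms of Refs.~\cite{abanin,yin,gallone},
with the local block decomposition of Refs.~\cite{bravyi,yin}. Two
adjustments are needed. The hopping is unbounded, so operators are
measured per particle. The potential may be large, so it is allowed to
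enter only through its slope.

Write $N_X=\sum_{j\in X}n_j$ and $D_X=\sum_{j\in X}D_j$. Let $P_X$ project
on $D_X=0$, and let $Q_X=1-P_X$. A \emph{local sum} is an operator
$A=\sum_XA_X$, where $X$ runs over connected sets and $A_X$ is Hermitian,
acts on $X$, and conserves $N_X$. Let $\|A_X\|_*$ be the smallest number
for which $\pm A_X\le\|A_X\|_*N_X$, and put
\begin{equation}
\|A\|_\kappa=\max_j\sum_{X\ni j}e^{\kappa|X|}\|A_X\|_* .
\label{norm}
\end{equation}
Each bond term of $T$ has $\|T_X\|_*=J$. We split every term into
$A_X^\dg=P_XA_XP_X+Q_XA_XQ_X$ and $A_X^\od=A_X-A_X^\dg$. These parts equal
$\frac12[A_X\pm(P_X-Q_X)A_X(P_X-Q_X)]$, so neither has a larger norm than
$A_X$.

\head{Lemma 1.} {\it There is a number-conserving unitary $Y$ such that
\begin{equation}
YHY^\dagger=UD+\cV+Z+R,\qquad
YH_0Y^\dagger=UD-\sum_j\mu_jn_j+Z+E,
\end{equation}
where $Z$, $R$ and $E$ are local sums, $[Z_X,P_X]=0$, and
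\begin{equation}
\|Z-T^\dg\|_4\le C\frac{J^2}{U},\qquad\|R\|_4\le J\zeta,\qquad
\|E\|_4\le CJ\Big(\frac FU+\zeta\Big).
\end{equation}
Moreover, $\|[Y,\pi]\|\le CJ/U$ for every single-site projector $\pi$.}

\medskip\noindent{\it Proof.}
Let $S=\sum_XS_X$ have bounded, anti-Hermitian, number-conserving terms.
Define $|S|_\kappa$ as in Eq.~(\ref{norm}), but with the operator norm.
The commutator $[S_X,A_{X'}]$ is assigned to $X\cup X'$. It vanishes
unless the two sets overlap, and its $*$-norm is at most
$2\|S_X\|\|A_{X'}\|_*$. A given site of the union lies in $X$ or in $X'$,
and summing over the other set costs a factor $|X|$ or $|X'|$. Since
$|X|e^{-\delta|X|}\le1/(e\delta)$,
\begin{equation}
\|[S,A]\|_{\kappa-\delta}\le\frac{4}{e\delta}|S|_\kappa\|A\|_\kappa .
\label{comm}
\end{equation}
The commutator $[S_X,\cV]$ is assigned to $X$. It is unchanged if a
constant is subtracted from $V_j$, so its $*$-norm is at most
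$2F|X|\|S_X\|$. Hence Eq.~(\ref{comm}) also holds for $A=\cV$, with
$\|A\|_\kappa$ read as $F$. Applying it $m$ times with $\delta/m$, and
using $m^m\le e^mm!$, gives
\begin{equation}
\frac{1}{m!}\|\ad_S^mA\|_{\kappa-\delta}
\le\Big(\frac{4|S|_\kappa}{\delta}\Big)^m\|A\|_\kappa,
\qquad\ad_SA=[S,A].
\label{iter}
\end{equation}

Start from $Z_0=0$, $R_0=T$ and $\kappa_0=8$. Given the Hamiltonian
$UD+\cV+Z_k+R_k$, let $\nu_k=\|R_k\|_{\kappa_k}$ and define
\begin{equation}
S_{k,X}=(UD_X)^{-1}Q_XR_{k,X}P_X-\mathrm{H.c.}
\end{equation}
Then $[S_k,UD]=-R_k^\od$. On the range of $P_X$ we have $N_X\le|X|$, so
$S_{k,X}$ is bounded, with $\|S_{k,X}\|\le|X|\|R_{k,X}\|_*/U$.
Conjugation by $e^{S_k}$ yields a Hamiltonian of the same form, with
$Z_{k+1}=Z_k+R_k^\dg$ and
\begin{equation}
R_{k+1}=\sum_{m\ge1}\Big[\frac{\ad_{S_k}^m(\cV+Z_k+R_k)}{m!}
-\frac{\ad_{S_k}^mR_k^\od}{(m+1)!}\Big].
\label{Rnext}
\end{equation}
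Put $\kappa_{k+1}=\kappa_k-2\delta_k$ and $q_k=2\nu_k/(\delta_k^2U)$.
Since $|S_k|_{\kappa_k-\delta_k}\le\nu_k/(e\delta_kU)$, the ratio in
Eq.~(\ref{iter}) is at most $q_k$. For $q_k\le1/2$ it follows that
\begin{equation}
\nu_{k+1}\le2q_k\big(F+\|Z_k\|_{\kappa_k}+2\nu_k\big).
\label{rec}
\end{equation}

We have $\nu_0\le CJ$, so $F+4\nu_0\le C_1g$ for some $C_1$. Choose
$\delta_0=1$, and $\delta_k=\delta\equiv(8C_1g/U)^{1/2}\le1$ for $k\ge1$.
Suppose that $\nu_l\le2^{-l}\nu_0$ for all $l\le k$. Then
$\|Z_k\|_{\kappa_k}\le2\nu_0$ and $q_k\le\nu_k/(4C_1g)\le1/16$, and
Eq.~(\ref{rec}) gives $\nu_{k+1}\le\nu_k/2$. This closes the induction.
The first step gives the stronger bound $\nu_1\le CJg/U$, and therefore
\begin{equation}
\sum_kq_k\le CJ/U .
\label{sumq}
\end{equation}
We stop after $k_*=1+\lfloor1/\delta\rfloor$ steps, when
$\kappa_{k_*}\ge4$. Set $Y=e^{S_{k_*-1}}\cdots e^{S_0}$, $Z=Z_{k_*}$ and
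$R=R_{k_*}$. Then $\|R\|_4\le2^{1-k_*}\nu_1\le J\zeta$.

The term $[S_k,\cV]$ in Eq.~(\ref{Rnext}) has no diagonal part. Thus
$\|R_{k+1}^\dg\|_4\le8q_k\nu_0+2q_k^2F\le Cq_kJ$, and Eq.~(\ref{sumq})
gives the bound on $Z-T^\dg$.

The difference $H_0-H$ is a potential of slope at most $2F$. The first $k$
conjugations add to it a local sum, whose $\kappa_k$-norm $b_k$ obeys
$b_0=0$ and $b_{k+1}\le b_k+2q_k(b_k+2F)$. Hence $b_{k_*}\le CJF/U$, which
gives the bound on $E$. Finally,
$\|[Y,\pi]\|\le\sum_k\|[S_k,\pi]\|\le2\sum_k\nu_k/U\le CJ/U$.
\hfill$\square$

\medskip
The second step is to describe the initial state in the new frame. The
only input is the standard fact that no local operation can lower the
energy of a ground state. In particular, no spectral gap is assumed.

\head{Lemma 2.} {\it Let $\varepsilon=(J/\gamma)(F/U+\zeta)$. In the state
$\phi=Y\psi(0)$, one has $\av{D_j}\le C\varepsilon^2$ for all $j$, and
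$\av{\ind{n_j\ne\sigma}}\le C(\varepsilon^2+e^{-\ell})$ for
$j\in G_\sigma^\ell$, $\sigma=0,1$.}

\medskip\noindent{\it Proof.}
Let $\pi$ project on a set of occupation numbers of site $j$ that does not
contain $\sigma$. Consider the channel that resets these occupations to
$\sigma$. Its Kraus operators are $1-\pi$ and $|\sigma\rangle\langle n|$,
with $n$ in the set. It changes an observable $A$ by
\begin{equation}
\partial A=\pi\av{\sigma|A|\sigma}-\pi A-A\pi+\pi A\pi ,
\end{equation}
where the matrix element is taken on site $j$ only. Since $\phi$ is a
ground state, $\av{\partial(YH_0Y^\dagger)}\ge0$. Only terms with $X\ni j$
contribute.

Put $\Gamma_X=2|X|+D_X\ge N_X+1$. Estimating each of the four terms of
$\partial A_X$ by the Cauchy-Schwarz inequality gives, for any vector
$\xi$,
\begin{equation}
|\av{\xi|\partial A_X|\xi}|\le4\|A_X\|_*\,
\|\Gamma_X^{1/2}\pi\xi\|\,\|\Gamma_X^{1/2}\xi\| .
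\label{reset}
\end{equation}
With $x=\max_k\av{D_k}$, this implies
\begin{equation}
|\av{\partial E}|\le C\gamma\varepsilon\sqrt{(\av\pi+x)(1+x)} .
\label{dE}
\end{equation}
Suppose further that $\partial Z_X=\Pi\,\partial Z_X\,\Pi$ for a projector
$\Pi$ that is diagonal in the occupations. Then Eq.~(\ref{reset}) with
$\xi=\Pi\phi$ gives
\begin{equation}
|\av{\partial Z_X}|\le4|X|\|Z_X\|_*\big(2\av\Pi+x\big).
\label{dZ}
\end{equation}

First take $\sigma=1$ and $\pi=\ind{n_j\ge2}$, at a site where
$\av{D_j}=x$. Resetting $n\ge2$ atoms lowers the on-site energy by
$(n-1)(Un/2-\mu_j)$, which is at least $\gamma n(n-1)/2$ by
Eq.~(\ref{A2}). Since $\pi P_X=0$ and $[Z_X,P_X]=0$, Eq.~(\ref{dZ})
applies with $\Pi=Q_X\le D_X$. Hence
\begin{equation}
\gamma x\le CJx+C\gamma\varepsilon\,(x+\sqrt x).
\end{equation}
Both $J/\gamma$ and $\varepsilon$ are small, so $x\le C\varepsilon^2$.

Next fix $\sigma$, let $y_k=\av{\ind{n_k\ne\sigma}}$, and take
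$\pi=\ind{n_j\ne\sigma}$ with $j\in G_\sigma$. The on-site energy drops by
at least $\gamma y_j$. The configuration $|\sigma\cdots\sigma\rangle$ on
$X$ is the only one with $D_X=0$ and $N_X=\sigma|X|$. It is therefore an
eigenvector of $Z_X$, and $\partial Z_X$ annihilates it. So
Eq.~(\ref{dZ}) applies with $\Pi$ the projector on all other
configurations, and $\av\Pi\le\sum_{k\in X}y_k$. The right side of
Eq.~(\ref{dE}) is at most $\gamma y_j/2+C\gamma\varepsilon^2$. Together
these give
\begin{equation}
y_j\le C\varepsilon^2+\frac C\gamma\sum_{X\ni j}|X|\|Z_X\|_*
\sum_{k\in X}y_k,\qquad j\in G_\sigma .
\label{yineq}
\end{equation}
Let $\rho_j$ be the distance from $j$ to $\Lambda\setminus G_\sigma$, and
let $m=\max_jy_j/(\varepsilon^2+e^{-\rho_j})$. If the maximum is attained
outside $G_\sigma$, then $m\le1$. Otherwise we use
$e^{-\rho_k}\le e^{|X|}e^{-\rho_j}$ in Eq.~(\ref{yineq}) and obtain
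$m\le C+C(J/\gamma)m$. In both cases $m\le C$.
\hfill$\square$

\medskip
We can now pass to hard-core particles. Let $\chi(0)$ be the projection of
$\phi$ on the configurations that have $n_j\le1$ everywhere and
$n_j=\sigma$ on $G_\sigma^\ell$. Lemma 2 and a union bound give
$\|\phi-\chi(0)\|^2\le C|\Lambda|(\varepsilon^2+e^{-\ell})$. The vector
$\chi(t)=e^{-i(\cV+Z)t}\chi(0)$ stays in the subspace $D=0$, so
$\|R\chi(t)\|\le\sum_X|X|\|R_X\|_*\le|\Lambda|J\zeta$. Duhamel's formula
then yields
\begin{equation}
\|Y\psi(t)-\chi(t)\|\le\|\phi-\chi(0)\|+|\Lambda|Jt\zeta .
\end{equation}
Commuting $\ind{n_j\ne1}$ through $Y$ costs $CJ/U$ in norm. With the hole
number $h_j=1-n_j$, we arrive at
\begin{equation}
p_j(t)\le4\av{h_j}_t+C\eta(t).
\label{reduce}
\end{equation}
From here on, $\av{\cdot}_t$ is the expectation in $\chi(t)$. We take
$\chi$ to be normalized, which can only increase the right side. (If
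$\chi(0)=0$, then $C\eta\ge1$ and the theorems below are trivial.)

\section{Holes climbing a hill}
\label{sec:hill}

A \emph{hill} is a set $\Omega\subset G_1^\ell$ together with a level
$V_e$, such that $V_j\le V_e$ at every site of $\Omega$ that has a
neighbor in $\Lambda\setminus\Omega$. Outside $\Omega$ the potential is
restricted only by Eq.~(\ref{A1}). In particular it may rise again, as it
does when a bump is added to a harmonic trap.

\head{Theorem 1.} {\it Assume Eqs.~(\ref{A1}) and (\ref{A2}). Let $\Omega$
be a hill, let $\Delta>0$, and let $\cC\subset\Omega$ be a set on which
$V_j\ge V_e+\Delta$. Then for all $t>0$,}
\begin{equation}
\frac1{|\cC|}\sum_{j\in\cC}p_j(t)\le C\frac{|\Omega|}{|\cC|}
\exp\Big(-c\min\Big\{\frac{\Delta}{J+F},\,
\frac{\Delta^2}{J^2Ft}\Big\}\Big)+C\eta(t).
\label{main}
\end{equation}

The physical reason is as follows. A hole that climbs the hill releases
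potential energy. Without double occupancies the gas can store only an
energy of order $J$ per hole, and the rest has to be carried away. This
local energy balance underlies the hydrodynamic theories of
Refs.~\cite{mandt,guardado}. The proof turns it into an operator
inequality. As in the ballistic bounds \cite{faupin}, we follow a weighted
number of particles, here holes. The new ingredient is to subtract a
matching weighted kinetic energy, which cancels the ballistic part of the
time derivative.

\medskip\noindent{\it Proof.}
On the subspace $D=0$, the operator $\cV+Z$ equals, up to a constant,
\begin{equation}
H_{\rm eff}=-\sum_jV_jh_j+\sum_X\Phi_X .
\end{equation}
The terms $\Phi_X$ are of two kinds, and a bond may carry one of each. The
\emph{hopping terms} come from $T^\dg$ and have norm $J$. The
\emph{corrections} are the terms of $Z-T^\dg$, each with its eigenvalue on
the filled configuration subtracted. By Lemma 1,
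\begin{equation}
\max_j\sum_{X\ni j}e^{3|X|}\|\Phi_X\|\le
\begin{cases}CJ&\text{summed over all terms,}\\
CJ^2/U&\text{summed over the corrections.}\end{cases}
\label{Phinorm}
\end{equation}
Every $\Phi_X$ conserves the number of holes in $X$ and annihilates the
states with no hole in $X$. Any Hermitian operator $O$ with the latter
property satisfies
\begin{equation}
\pm O\le\|O\|\sum_{k\in X}h_k .
\label{form}
\end{equation}

{\it Weights.} Put $u_j=\max(V_j-V_e,0)$ in $\Omega$, and $u_j=0$
elsewhere. Since $\Omega$ is a hill, $u$ vanishes at both ends of every
bond not contained in $\Omega$. It therefore changes by at most $F$ along
any bond. For $0<\beta\le c/g$, with $c\le1$, define
\begin{equation}
f(u)=\cosh\beta u-1,\qquad
w_j=e^{-{\rm dist}(j,\Omega)}\cosh\beta u_j,\qquad
h_w=\sum_jw_jh_j .
\end{equation}
Along a bond, $w$ changes by at most a factor $e$. For a connected set
$X$, let $I_X=[\min_Xu,\max_Xu]$, an interval of length at most $F|X|$. If
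$X$ meets $\Omega$, then for all $u\in I_X$ and all $k\in X$,
\begin{equation}
0\le f'(u)\le\beta e^{|X|}w_k,\qquad
0\le f''(u)\le\beta^2e^{|X|}w_k .
\label{fbounds}
\end{equation}

{\it Coefficients.} To each term $\Phi_X$ we attach a number $\theta_X$.
For a hopping term on a bond $\{i,j\}$ with $u_i>u_j$, let
\begin{equation}
\theta_X=\frac{f(u_i)-f(u_j)}{V_i-V_j}.
\end{equation}
In this case both sites lie in $\Omega$, and $V_i-V_j\ge u_i-u_j$, with
equality unless $u_j=0$. For all other terms, let $\theta_X=f'(\min_Xu)$.
By the mean value theorem and $f'(0)=0$, every coefficient satisfies
\begin{equation}
\theta_X\in f'(I_X),\qquad\theta_X=0\ \text{ unless }X\subset\Omega .
\label{theta}
\end{equation}
The observable to be followed is
\begin{equation}
K=\sum_jf(u_j)h_j-\sum_X\theta_X\Phi_X .
\end{equation}
A direct computation gives
\begin{equation}
[H_{\rm eff},K]=\sum_X\Big[\Phi_X,\sum_{j\in X}
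\big(f(u_j)-\theta_XV_j\big)h_j\Big]
+\frac12\sum_{X,X'}(\theta_X-\theta_{X'})[\Phi_X,\Phi_{X'}] .
\label{HK}
\end{equation}

{\it The first sum.} Only sets that meet $\Omega$ contribute. A constant
may be subtracted from $f(u_j)-\theta_XV_j$, because $\Phi_X$ conserves
the number of holes in $X$. For a hopping term, this expression takes the
same value at both ends of the bond, so the commutator vanishes.

For a correction, let $u_*=\min_Xu$. Either $u_*>0$ and $V_j=u_j+V_e$
throughout $X$, or $u_*=0$ and $\theta_X=0$. In both cases
$f(u_j)-\theta_XV_j$ equals, up to a constant, the Taylor remainder
\begin{equation}
f(u_j)-f(u_*)-f'(u_*)(u_j-u_*).
\end{equation}
By Eq.~(\ref{fbounds}), the commutator thus has norm at most
$\beta^2F^2|X|^3e^{|X|}\|\Phi_X\|w_k$ for every $k\in X$.
Equations~(\ref{form}) and (\ref{Phinorm}) now bound the expectation of
the first sum in modulus by $C\beta^2F^2(J^2/U)\av{h_w}_t$.

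{\it The second sum.} Only overlapping pairs whose union meets $\Omega$
contribute. Let $s=|X|+|X'|$. Equations~(\ref{theta}) and (\ref{fbounds}),
the latter applied to $X\cup X'$, give
\begin{equation}
|\theta_X-\theta_{X'}|\le\beta^2Fse^sw_k,\qquad k\in X\cup X' .
\end{equation}
The operator $i[\Phi_X,\Phi_{X'}]$ obeys Eq.~(\ref{form}) on $X\cup X'$.
By Eq.~(\ref{Phinorm}), the sum of $se^s\|\Phi_X\|\|\Phi_{X'}\|$ over
overlapping pairs whose union contains a given site is at most $CJ^2$. The
expectation of the second sum is therefore at most
$C\beta^2FJ^2\av{h_w}_t$ in modulus. Since $F\le U$, the two estimates
combine to
\begin{equation}
\Big|\frac{d}{dt}\av K_t\Big|\le C\beta^2J^2F\av{h_w}_t .
\label{rate}
\end{equation}
No term linear in $\beta$ is left.

{\it Integration.} Define
\begin{equation}
M_0=\sum_je^{-{\rm dist}(j,\Omega)}\le C|\Omega|,\qquad
M(t)=M_0+\sum_jf(u_j)\av{h_j}_t\ge\av{h_w}_t .
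\end{equation}
Equations~(\ref{Phinorm}), (\ref{form}), (\ref{fbounds}) and (\ref{theta})
give $|\sum_X\theta_X\av{\Phi_X}_t|\le C\beta J\av{h_w}_t$. This is at
most $M(t)/2$ if the constant in $\beta\le c/g$ is small enough. Hence
$M(t)\le2(M_0+\av K_t)$. Initially $\Omega$ contains no hole, so
$\av K_0=0$. Gr\"onwall's inequality applied to Eq.~(\ref{rate}) then
gives $M(t)\le2M_0\exp(C_2\beta^2J^2Ft)$ for some $C_2$. On $\cC$ we have
$w_j\ge e^{\beta\Delta}/2$, and so
\begin{equation}
\sum_{j\in\cC}\av{h_j}_t\le C|\Omega|
\exp\big(-\beta\Delta+C_2\beta^2J^2Ft\big).
\label{holes}
\end{equation}
For $\beta=\min\{c/g,\Delta/(2C_2J^2Ft)\}$, the exponent is at most
$-\beta\Delta/2$. Equation~(\ref{reduce}) completes the proof.
\hfill$\square$

\medskip
The derivation of Eq.~(\ref{holes}) used nothing about $\chi(0)$ except
that $\Omega$ is filled. For hard-core bosons, $U=\infty$, no dressing is
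needed. Equation~(\ref{main}) then holds with $\eta=0$ for every $F$,
every volume and every initial state in which $\Omega$ is filled, whatever
the density or the currents outside. On a uniform slope, a depth of $z$
sites corresponds to $\Delta=Fz$, and the exponent at late times is
$-cFz^2/(J^2t)$. This is a Gaussian bound with a diffusion constant of
order $J^2/F$.

As an example, take the geometry of Ref.~\cite{lundh}. Let $d=2$ and
$\Lambda=[-L,L]^2$ with $L\ge100$, and let
\begin{equation}
V_0=U\frac{r^2}{L^2},\qquad\mu=\frac U2,\qquad
V=V_0+V_1e^{-r^2/W^2},\qquad W=\frac L4,\qquad V_1\ge\frac U2 .
\end{equation}
We may take $F=CV_1/L$, $\gamma=U/4$, $\ell=L/6$ and
$\Omega=\{r\le L/3\}$. On the rim of $\Omega$ one has
$V\le U/9+0.19V_1$, and on $\cC=\{r\le L/8\}$ one has $V\ge0.77V_1$. Thus
$\Delta=V_1/3$ is allowed. Whenever Eq.~(\ref{A1}) holds, the mean of
$p_j(t)$ over $\cC$ is at most a constant times
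\begin{equation}
\exp\Big(-c\min\Big\{\frac{V_1}{J},\,L,\,\frac{LV_1}{J^2t}\Big\}\Big)
+\Big(\frac{JV_1}{U^2}\Big)^2+L^2e^{-L/6}+L^4(1+Jt)^2\zeta^2 .
\label{example}
\end{equation}
The volume has dropped out of the second term. To see that all terms can
be small together, let $U/J\to\infty$ with $V_1=U(U/J)^a$ and
$L\simeq(U/J)^b$, for fixed $0\le a<1$ and $b>a$. Then
Eq.~(\ref{example}) tends to zero as long as
\begin{equation}
t\ll\frac LJ\,\frac{V_1}{J}.
\label{lifetime}
\end{equation}
The core thus stays at unit filling, although for $V_1\gg U$ the
local-density equilibrium in the new potential would leave it empty. The
time in Eq.~(\ref{lifetime}) exceeds the ballistic time $L/J$ by the
diverging factor $V_1/J$. It also increases with $V_1$, in line with the
finding of Ref.~\cite{lundh} that a stronger switch preserves the
insulator better.

In Ref.~\cite{lundh} the onset of the effect was described by a critical
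slope. Theorem 1 shows that a large height, $\Delta\gg J+F$, delays the
melting even when $F\ll J$, as is the case above for $b>1+a$. Some
condition on $\Delta/J$ is unavoidable, since a single hole on a tilted
chain sweeps through a potential range $4J$ in one Bloch oscillation.

\section{Inverting the trap}
\label{sec:inverted}

In the previous section, the surroundings of the hill were allowed to
absorb any amount of energy. Now suppose that the new potential does not
rise again outside the cloud. Let
$\cS=\Lambda\setminus(G_1^\ell\cup G_0^\ell)$ be the shell between the
initial Mott region and the initial vacuum.

\head{Theorem 2.} {\it Assume Eqs.~(\ref{A1}) and (\ref{A2}). Suppose that
for some $V_e$ one has $V_j\ge V_e+\gamma$ on $G_1^\ell$ and
$V_j\le V_e-\gamma$ on $G_0^\ell$. Let $\Delta>0$, and let
$\cC\subset G_1^\ell$ be a set on which $V_j\ge V_e+\Delta$. Then for all
$t>0$,}
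\begin{equation}
\frac1{|\cC|}\sum_{j\in\cC}p_j(t)\le\frac{C}{\Delta|\cC|}
\sum_{j\in\cS}\big(J+|V_j-V_e|\big)+C\eta(t).
\label{inverted}
\end{equation}

The first term is independent of time and involves only the shell. The
reason is that the cloud is now close to the state of \emph{highest}
energy among those without double occupancies. The same mechanism confines
gases at negative temperature \cite{rapp,braun}, where the sign of $U$ is
reversed together with the trap. Global energy conservation is also the
basis of the confinement theorem of Shang {\it et al.}\ \cite{shang}. In
our case $U$ stays positive, and the state is far from both ends of the
spectrum of $H$. The argument becomes available only through Lemmas 1
and 2.

\medskip\noindent{\it Proof.}
Let $\sigma_j=1$ if $V_j>V_e$, and $\sigma_j=0$ otherwise. Then
$\sigma_j=\sigma$ on $G_\sigma^\ell$. On the subspace $D=0$, put
$m_j=|n_j-\sigma_j|$. Conservation of $\cV+Z$ and of the particle number
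shows that
\begin{equation}
\sum_j|V_j-V_e|\av{m_j}_t-\av Z_t
\label{conserved}
\end{equation}
is independent of time.

Subtract from each $Z_X$ its expectation in the configuration
$(\sigma_j)$, and call the sum of these numbers $Z_\sigma$. On $D=0$, each
subtracted term has norm at most $2|X|\|Z_X\|_*$. Since $\ell\ge2$, a
connected set $X$ that avoids $\cS$ lies entirely in $G_1^\ell$ or
entirely in $G_0^\ell$. Its term then annihilates the states with $m_j=0$
throughout $X$, and obeys Eq.~(\ref{form}) with $m_k$ in place of $h_k$.
The terms that meet $\cS$ are bounded by their norms. Therefore
\begin{equation}
|\av Z_t-Z_\sigma|\le C_3J\Big(|\cS|+\sum_{j\notin\cS}\av{m_j}_t\Big)
\end{equation}
for some $C_3$. At $t=0$ we have $m_j=0$ outside $\cS$. Comparing
Eq.~(\ref{conserved}) at times $0$ and $t$ gives
\begin{equation}
\sum_{j\notin\cS}\big(|V_j-V_e|-C_3J\big)\av{m_j}_t
\le\sum_{j\in\cS}\big(|V_j-V_e|+2C_3J\big).
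\end{equation}
For $C_0\ge2C_3$, each coefficient on the left is at least
$|V_j-V_e|/2$. We keep only the sites of $\cC$, where $m_j=h_j$, and apply
Eq.~(\ref{reduce}).
\hfill$\square$

\medskip
For the two-dimensional trap used above, let the switch be $V_0\to-V_0$,
so that $V_j-V_e=\mu_j$ with $V_e=-\mu$. The hypotheses on $V$ then hold
automatically, and $F=CU/L$. On the shell $|\mu_j|\le\gamma+F\ell$, so it
contains at most $CL^2(\gamma+F\ell)/U$ sites. With $\cC=\{r\le L/3\}$ and
$\Delta=U/3$, the first term of Eq.~(\ref{inverted}) is at most
$C(\gamma/U+\ell/L)^2$. For large $U/J$, the choice $L\simeq U/J$,
$\gamma=\sqrt{JU}$ and $\ell=\sqrt L$ gives
\begin{equation}
\frac1{|\cC|}\sum_{j\in\cC}p_j(t)\le C\frac JU
\qquad\text{for}\qquad Jt\le e^{c\sqrt{U/J}} .
\end{equation}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the refusal of a Mott insulator to follow a strong
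change of the potential, seen in mean-field simulations in
Ref.~\cite{lundh}, is a property of the exact Bose-Hubbard dynamics at
strong coupling. Up to the error term (\ref{eta}), a core on a hill of
height $\Delta\gg J+F$ survives for a time at least of order
$\Delta^2/(J^2F)$, in any dimension. In an inverted trap it survives for a
stretched-exponential time.

These results are lower bounds on the lifetime. The subdiffusion observed
in tilted lattices \cite{guardado} suggests that the true melting on a
hill is often slower still. The constants have not been optimized, so the
theorems make no numerical prediction at the value $J/U=0.03$ used in
Ref.~\cite{lundh}. The volume factors in Eq.~(\ref{eta}) limit the size of
the cloud at fixed $U/J$. Higher fillings and moving potentials have not
been treated.

The quantity that has been bounded is accessible in a quantum gas
microscope \cite{bakr,sherson}, since the probability of an even
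occupation at site $j$ is at most $p_j$. Recording the position of the
hole front against time, for several heights of the hill, would show how
close the actual melting comes to the diffusive limit.

\begin{thebibliography}{99}
\bibitem{greiner} M. Greiner, O. Mandel, T. Esslinger, T. W. H\"ansch, and
I. Bloch, Nature {\bf 415}, 39 (2002).
\bibitem{bakr} W. S. Bakr {\it et al.}, Science {\bf 329}, 547 (2010).
\bibitem{sherson} J. F. Sherson {\it et al.}, Nature {\bf 467}, 68 (2010).
\bibitem{lundh} E. Lundh, {\it Mott insulator dynamics}, arXiv:1105.1263.
\bibitem{bernier} J.-S. Bernier, D. Poletti, P. Barmettler, G. Roux, and
C. Kollath, {\it Slow quench dynamics of Mott-insulating regions in a
trapped Bose gas}, arXiv:1111.4214.
\bibitem{jreissaty} A. Jreissaty, J. Carrasquilla, and M. Rigol,
{\it Self trapping in the two-dimensional Bose-Hubbard model},
arXiv:1307.0821.
\bibitem{schuch} N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert,
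{\it Information propagation for interacting particle systems},
arXiv:1010.4576.
\bibitem{faupin} J. Faupin, M. Lemm, and I. M. Sigal, Phys. Rev. Lett.
{\bf 128}, 150602 (2022).
\bibitem{kuwahara} T. Kuwahara, T. V. Vu, and K. Saito, Nat. Commun.
{\bf 15}, 2520 (2024).
\bibitem{elgart} A. Elgart and M. Lemm, {\it Lieb-Robinson bounds for
Bose-Hubbard Hamiltonians via path expansions}, arXiv:2611.02263.
\bibitem{nandy} S. Nandy, J. Herbrych, Z. Lenar\v{c}i\v{c},
A. G{\l}\'odkowski, P. Prelov\v{s}ek, and M. Mierzejewski, Phys. Rev. B
{\bf 109}, 115120 (2024).
\bibitem{deroeck} W. De Roeck, A. Hannani, A. Lerose, and N. Vandenbosch,
{\it Stark localization of interacting particles}, arXiv:2602.23352.
\bibitem{shang} C. Shang, D. Kim, and T. Kuwahara, {\it Dipole constraints
on dynamical locality in Stark fermion chains}, arXiv:2612.05813.
\bibitem{mandt} S. Mandt, A. Rapp, and A. Rosch, Phys. Rev. Lett.
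{\bf 106}, 250602 (2011).
\bibitem{guardado} E. Guardado-Sanchez {\it et al.}, Phys. Rev. X
{\bf 10}, 011042 (2020).
\bibitem{khemani} V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B
{\bf 101}, 174204 (2020).
\bibitem{abanin} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers,
Commun. Math. Phys. {\bf 354}, 809 (2017).
\bibitem{yin} C. Yin and A. Lucas, Phys. Rev. Lett. {\bf 131}, 050402
(2023).
\bibitem{gallone} M. Gallone, {\it On exponentially long prethermalization
timescales in isolated quantum systems}, arXiv:2604.13781.
\bibitem{bravyi} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys.
{\bf 326}, 2793 (2011).
\bibitem{rapp} A. Rapp, S. Mandt, and A. Rosch, Phys. Rev. Lett.
{\bf 105}, 220405 (2010).
\bibitem{braun} S. Braun {\it et al.}, Science {\bf 339}, 52 (2013).
\end{thebibliography}

\end{document}
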